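\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{dt}[thry]{Definition}
\newtheorem*{thA}{Theorem \ref{rational}}
\newtheorem*{thB}{Theorem \ref{K3}}
\theoremstyle{remark}
\newtheorem{re}[thry]{Remark}
\newtheorem{quest}{Question}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\db{\bar\partial}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Anosov Levi-flat hypersurfaces]{Anosov Levi-flat hypersurfaces from smoothings of class VII surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Inoue--Hirzebruch surface contains a Levi-flat hypersurface which is a hyperbolic torus bundle with its Anosov foliation. It is known that an algebraic surface contains no real analytic hypersurface of this type. We prove that H\"older ones exist, with any exponent less than $1$, in rational surfaces, in Enriques surfaces and in an open dense set of quartic surfaces.

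We contract a cycle of rational curves of the class VII surface, smooth the resulting singular surface, and show that the hypersurface survives. The last step is a stability theorem, based on a weighted vanishing theorem along the leaves. It also implies that every K3 surface contains a closed H\"older Levi-flat hypersurface.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The results}

A closed real hypersurface in a complex surface is Levi-flat if it is foliated by complex curves. It is largely unknown which foliated $3$-manifolds occur in this way in algebraic surfaces. A basic test case is the torus bundle $\Sigma_A$ with hyperbolic monodromy $A\in GL_2(\Z)$, endowed with the weak stable foliation of the suspension flow. All its leaves are dense, and it has no invariant transverse measure.

This foliation is Levi-flat in the Inoue--Hirzebruch surfaces, which belong to class VII and are not K\"ahler. For algebraic surfaces the known results are negative. Deroin and Dupont \cite{DD} excluded Anosov Levi-flat hypersurfaces of class $C^2$ from surfaces of general type. Canales Gonz\'alez \cite{Ca} proved that, in an algebraic surface, a real analytic Levi-flat hypersurface with transversely affine foliation has an invariant transverse measure; see \cite{AB} for K\"ahler surfaces. In view of \cite{GS}, this excludes real analytic copies of $\Sigma_A$. It led her to the following statement.

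\begin{conj}
In an algebraic surface, a Levi-flat hypersurface diffeomorphic to a hyperbolic torus bundle is fibred by algebraic curves.
\end{conj}

The embedding problem for laminations \cite{Gh}, \cite{FS} assumes no transverse differentiability. To our knowledge the next two questions were open even in this generality.

\begin{quest}\label{Q1}
Can the foliation of $\Sigma_A$ be realized by complex curves in an algebraic surface?
\end{quest}

\begin{quest}\label{Q2}
Does every K3 surface contain a closed Levi-flat hypersurface?
\end{quest}

The best result known to us on Question \ref{Q2} is due to Lequen \cite{Le}, who builds on Koike and Uehara \cite{KU}: almost every K3 surface contains real analytic Levi-flat hypersurfaces modelled on hyperplanes in complex tori. These have invariant transverse measures. We answer both questions affirmatively in the following category.

\begin{dt}
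Let $\Sigma$ be a closed foliated $3$-manifold and $0<\alpha<1$. An $\alpha$-H\"older Levi-flat hypersurface of type $\Sigma$ in a complex surface $X$ is the image of an injective map $\Phi:\Sigma\to X$ with the following properties. Both $\Phi$ and $\Phi^{-1}$ are $\alpha$-H\"older, $\Phi$ immerses each leaf as a complex curve, and the leafwise derivative of $\Phi$ is continuous on $\Sigma$.
\end{dt}

Put $A_t=\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$ for $t\geq3$, and $B=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Our main result is:

\begin{thA}
Let $0<\alpha<1$.
\begin{enumerate}
\item Let $A\in SL_2(\Z)$ have trace greater than $2$. If one of the two cusps of the associated Inoue--Hirzebruch surface is smoothable, then some smooth rational surface contains an $\alpha$-H\"older Levi-flat hypersurface of type $\Sigma_A$.
\item This applies to every $A_t$, and gives a rational surface with $b_2=t+8$.
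\item Some Enriques surface contains an $\alpha$-H\"older Levi-flat hypersurface of type $\Sigma_B$.
\end{enumerate}
In each case all sufficiently small deformations of the surface have the same property.
\end{thA}

Let $T^1S_g$ be the unit tangent bundle of a closed hyperbolic surface of genus $g$, with the weak stable foliation of the geodesic flow. The period plane of a K3 surface $X$ is the plane in $H^2(X,\R)$ spanned by the real and imaginary parts of a holomorphic $2$-form.

\begin{thB}
Let $X$ be a K3 surface and $0<\alpha<1$.
\begin{enumerate}
\item If the period plane of $X$ contains no non-zero rational vector, then $X$ contains an $\alpha$-H\"older Levi-flat hypersurface of type $\Sigma_{B^2}$. So does every member of an open dense set of smooth quartics in $\P^3$.
\item If $X$ has Picard number at most $19$, it contains one of type $T^1S_g$ for every $g\geq2$.
\item In all cases $X$ contains a closed $\alpha$-H\"older Levi-flat hypersurface.
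\end{enumerate}
\end{thB}

So the analogue of the conjecture for topological hypersurfaces is false. Our hypersurfaces are not claimed to be differentiable. We decide neither the conjecture nor Question \ref{Q2} for smooth hypersurfaces, and we prove nothing about $\P^2$.

The proof has two main ingredients:
\begin{itemize}
\item The passage from class VII to rational and Enriques surfaces by contracting a cycle and smoothing the cusp. We use the theorem of Dloussky and Teleman \cite{DT}, which extends work of Nakamura \cite{Na} and Looijenga \cite{Lo}. This changes $b_1$ and the algebraic dimension, but away from the cycle it is only a small deformation of the complex structure.
\item A stability theorem for Anosov Levi-flat hypersurfaces under arbitrary small deformations of a neighbourhood (Theorem \ref{stability}).
\end{itemize}

The ambient holomorphic foliation is not assumed to survive. We perturb the leaves one at a time, and the difficulty is to keep them disjoint. Proving disjointness through the linear equation satisfied by the difference of two solutions is an idea from Chirka's approach to holomorphic motions \cite{Ch}. Our integral kernel is of the kind used by Bers \cite{Be}. Verbitsky's ergodicity theorem was already applied to Levi-flat hypersurfaces in \cite{Le}. Decompositions of the differentiable K3 manifold along hyperbolic torus bundles appear in \cite{KKMM}.

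\subsection{The two models. Inoue--Hirzebruch surfaces}\label{models}

Let $(z,v)$ be the coordinates on $\H\times\C$, and $y=\Im z$. We treat two geometries together, indexed by $\kappa\in\{0,1\}$. Each consists of a group $G_\kappa$, a family of functions $v_c(z)$, an invariant set $N$, and a discrete cocompact subgroup $\Gamma\subset G_\kappa$.

\emph{The case $\kappa=0$.} The group $G_0$ consists of the maps
$$(z,v)\mapsto(az+b,\ \pm v/a+b'),\qquad a>0,\quad b,b'\in\R\,.$$
Put $v_c=c$ for $c\in\R$, and $N=\{y|\Im v|\leq1\}$. Let $A\in GL_2(\Z)$ have eigenvalues $\theta>1$ and $\theta'=\pm1/\theta$. In coordinates which diagonalize $A$, the lattice $\Z^2$ becomes a lattice $M\subset\R^2$. Let $\Gamma$ be generated by the translations by $M$ and by $(z,v)\mapsto(\theta z,\theta'v)$.

\emph{The case $\kappa=1$.} The group $G_1=PSL_2(\R)$ acts by
$$\gamma(z,v)=\Big(\gamma z,\ \frac{v}{\gamma'(z)}+\frac{\gamma''(z)}{2\gamma'(z)^2}\Big).$$
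Put $v_c=1/(z-c)$ for $c\in\R$, $v_\infty=0$, and $N=\{y\,|v-(z-\bar z)^{-1}|\leq1\}$. The values $v_c(z)$ fill the circle of radius $1/(2y)$ centred at $(z-\bar z)^{-1}$. Let $\Gamma$ be a torsion-free cocompact Fuchsian group.

\medskip
In both cases $\partial v_c+\kappa v_c^2=0$, where $\partial=\partial/\partial z$. The graphs of the $v_c$ are disjoint and are permuted by $G_\kappa$, which acts transitively on their union $\tilde\Sigma$. The fibres of $N\to\H$ are convex. Put
$$W=(\H\times\C)/\Gamma,\qquad Q=N/\Gamma,\qquad \Sigma=\tilde\Sigma/\Gamma\,.$$
Then $W$ is a complex surface, and $Q$ is a compact neighbourhood of the Levi-flat hypersurface $\Sigma$. For $\kappa=0$ one has $\Sigma=\Sigma_A$. For $\kappa=1$ one has $\Sigma=T^1S_g$, the classical example in a flat ruled surface \cite{DO}.

For $\kappa=0$, $W$ is the complement of the curves in a minimal class VII surface $V_A$ \cite{In}, \cite{Hi}. If $\det A=1$, this is an Inoue--Hirzebruch surface, whose curves form two dual cycles of rational curves. If $\det A=-1$, it is a half-Inoue surface, with a single cycle of $b_2(V_A)$ curves. Each cycle contracts to a cusp. We need two examples:
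\begin{itemize}
\item $V_{A_t}$ has a cycle $C$ of type $[3,2,\dots,2]$, with $t-2$ components and $C^2=-1$.
\item The cycle of $V_B$ is one nodal curve $C$ with $C^2=-1$.
\end{itemize}

By an $(a,b)$-form we mean a section of $K_\H^{a}\otimes\bar K_\H^{b}$. Let $v,\tilde v$ be functions on $\H$, on which $G_\kappa$ acts through their graphs, and let $f$ be a $(1,1)$-form. A direct computation shows that
\begin{equation}\label{tensors}
v-\tilde v,\qquad \db v,\qquad \partial v+\kappa v^2,\qquad \partial f+2\kappa vf
\end{equation}
transform as forms of types $(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$. For $\kappa=1$ the third case is the vanishing of the Schwarzian derivative of $\gamma$. For $\kappa=0$ all four quantities, and $f$, also acquire the sign $\pm$. It plays no role, since our equations are then linear in them.

We give $\H$ the metric $|dz|/y$, with distance $d$ and balls $B(z,s)$.

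\begin{lm}\label{lambda}
For $c\ne c'$ put $\lambda=y\,|v_c-v_{c'}|$. Then $\lambda$ is superharmonic and $\log\lambda$ is $1$-Lipschitz. If $\lambda(z)\leq1$, there is a point $z_*$ with $\lambda(z_*)=1$ and $d(z,z_*)\leq\log(2/\lambda(z))$.
\end{lm}
\begin{proof}
For $\kappa=0$ one has $\lambda=|c-c'|y$, and the claims are clear. For $\kappa=1$ we may assume $\{c,c'\}=\{0,\infty\}$. Then $\lambda=y/|z|$ is the geometric mean of the positive harmonic functions $y$ and $y/|z|^2$. It also equals $1/\cosh$ of the distance to the imaginary axis.
\end{proof}

\section{A vanishing theorem along the leaves}

The pointwise norm of an $(a,b)$-form $\sigma$ is $y^{a+b}|\sigma|$. We write $|\sigma|_{k,z}$ for its $C^{k,1/2}$-norm on $B(z,1)$, taken with the hyperbolic metric and its connection, and $\|\sigma\|_k=\sup_z|\sigma|_{k,z}$. These norms are invariant under $PSL_2(\R)$.

For a $(2,1)$-form $\sigma$ put
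$$P\sigma(z)=\frac1\pi\int_\H\frac{\sigma(\zeta)}{z-\zeta}\Big(\frac{\zeta-\bar\zeta}{z-\bar\zeta}\Big)^3dA(\zeta)\,,$$
where $dA$ is Lebesgue measure. The identity $(\gamma z-\gamma\zeta)^2=(z-\zeta)^2\gamma'(z)\gamma'(\zeta)$ shows that $P$ commutes with $PSL_2(\R)$, when $P\sigma$ is regarded as a $(2,0)$-form.

\begin{thry}\label{vanishing}
Let $z\in\H$, and let $\omega$ be a positive function on $\H$ such that $\log\omega$ is $2$-Lipschitz. Suppose that, for every $s>0$, the mean of $\omega$ on $\partial B(z,s)$ is at most $e^{3s/4}\omega(z)$. If $|\sigma|_{0,\zeta}\leq\omega(\zeta)$ for all $\zeta$, then $P\sigma$ is defined, $\db P\sigma=\sigma$, and
$$|P\sigma|_{1,z}\leq C\omega(z)$$
with an absolute constant $C$. In particular $\|P\sigma\|_1\leq C\|\sigma\|_0$.
\end{thry}
\begin{proof}
Write $\eta=\Im\zeta$ and $d=d(z',\zeta)$. One has
$$|z'-\bar\zeta|^2=4\eta\Im z'\cosh^2(d/2),\qquad |z'-\zeta|=|z'-\bar\zeta|\tanh(d/2)\,.$$
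Measured with the pointwise norms and the hyperbolic area, the kernel of $P$ at $(z',\zeta)$ therefore has modulus
$$\frac1{2\pi\cosh^4(d/2)\tanh(d/2)}\leq C(1+1/d)\,e^{-2d}\,.$$
Let $z'\in B(z,2)$. The ball $B(z,3)$ contributes at most $C\omega(z)$ to the norm of $P\sigma(z')$. Its complement contributes at most
$$C\omega(z)\int_3^\infty e^{-2s}e^{3s/4}\sinh s\,ds\leq C\omega(z)\,.$$
The same bounds show that the integral converges locally uniformly on $\H$. The kernel is the Cauchy kernel multiplied by a function which is holomorphic in $z'$ and equals $1$ on the diagonal. Hence $\db P\sigma=\sigma$. The interior Schauder estimate for $\db$ on $B(z,2)$ now bounds $|P\sigma|_{1,z}$. For the last assertion take $\omega$ constant.
\end{proof}

\section{Stability of the hypersurface}

Fix one of the models of section \ref{models}, with complex structure $J_0$. Let $J$ be a smooth complex structure near $Q$ with $\|J-J_0\|_{C^4(Q)}<\e$, and lift it to $N$. The constants $C$ below depend only on the model, and $\e$ is assumed small in terms of the model.

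\subsection{Perturbing one leaf}

Given $z_0$ and $c$, some element of $G_\kappa$ moves $(z_0,v_c(z_0))$ to $(i,0)$, and hence $v_c$ to the zero function. We call the resulting coordinates normalized. Since $\Gamma\backslash G_\kappa$ is compact, in any normalized coordinates $J$ is $C\e$-close to $J_0$ in $C^4$ on the part of $N$ over $B(i,2)$. For $\kappa=0$ this part is unbounded, but the bound is uniform because $G_0$ contains the real translations of $v$.

The real plane $dv=p\,dz+q\,d\bar z$ is $J_0$-complex exactly when $q=0$. By the implicit function theorem, the $J$-complex planes near those with $q=0$ and $|p|\leq100$ are given by an equation $q=F(z,v,p)$, where $\|F\|_{C^4}\leq C\e$ in normalized coordinates. For a function $v$ put $F[v]=F(z,v,\partial v)$. This is a $(1,1)$-form, and the graph of $v$ is a $J$-complex curve if $\db v=F[v]$.

Let $r>0$ be small. Suppose that $\|v-v_c\|_2\leq r$ and $\|\tilde v-v_{c'}\|_2\leq r$, where $c=c'$ is allowed. Then
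\begin{equation}\label{Fest}
|F[v]|_{1,z}\leq C\e,\qquad |F[v]-F[\tilde v]|_{1,z}\leq C\e\,|v-\tilde v|_{2,z}\,.
\end{equation}
Indeed, the convex combinations of $v$ and $\tilde v$ have their graphs in $N$. In coordinates normalized at $z$, their first derivatives are less than $100$ and are uniformly bounded in $C^{1,1/2}$. So we may integrate the derivative of $F$ along the segment from $\tilde v$ to $v$.

The equation $\db v=F[v]$ has many solutions near $v_c$. We select one by a second equation, which does not involve $c$:
\begin{equation}\label{system}
\db v=f,\qquad \partial v+\kappa v^2=P(\partial f+2\kappa vf),\qquad\text{where } f=F[v]\,.
\end{equation}
By \eqref{tensors} and the equivariance of $P$, an element $\gamma\in G_\kappa$ transforms this system for $J$ into the same system for $\gamma_*J$.

\begin{pr}\label{existence}
Fix $r$ small enough, and then $\e$ small enough. For each $c$ the system \eqref{system} has a unique solution $v^c$ with $\|v^c-v_c\|_2\leq r$. It satisfies $\|v^c-v_c\|_2\leq C\e$. An element $\gamma\in\Gamma$ maps the graph of $v^c$ to the graph of $v^{\gamma c}$.
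\end{pr}
\begin{proof}
Using $G_\kappa$ we may assume $v_c=0$. For $\|v\|_2\leq r$ put $f=F[v]$ and
$$q=P(\partial f)-\kappa\big(v^2-P\db(v^2)\big)\,.$$
The bracket is holomorphic, so $\db q=\partial f$, and the $1$-form $q\,dz+f\,d\bar z$ is closed. Theorem \ref{vanishing} and \eqref{Fest} give $\|q\|_1+\|f\|_1\leq C(\e+\|v\|_2^2)$. In particular $q$ and $f$ are $O(y^{-2})$. So the $1$-form has a unique primitive $Tv$ which is $O(y^{-1})$, obtained by integrating along vertical rays from infinity. The same estimates give
$$\|Tv\|_2\leq C(\e+\|v\|_2^2),\qquad \|Tv-T\tilde v\|_2\leq C(\e+r)\|v-\tilde v\|_2\,.$$
Take $r$ small and $\e\leq r^2$. Then $T$ maps the closed ball of radius $r$ to itself, with Lipschitz constant at most $1/2$. Its fixed point has norm at most $2\|T0\|_2\leq C\e$.

A function $v$ in the ball is fixed exactly when $\db v=f$ and $\partial v=q$. If $\db v=f$, then $\db(v^2)=2vf$, so these two equations are equivalent to \eqref{system}. The last assertion follows from uniqueness, since $\Gamma$ preserves $J$.
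\end{proof}

\subsection{From the leaves to the hypersurface}

\begin{pr}\label{harnack}
Let $\e$ be small enough and $c\neq c'$. The function
$$\phi=\frac{v^c-v^{c'}}{v_c-v_{c'}}$$
has no zeros on $\H$, and $|d\phi|_{1,z}\leq C\e|\phi(z)|$ for every $z$.
\end{pr}
\begin{proof}
Write $v=v^c$, $\tilde v=v^{c'}$, $f=F[v]$, $\tilde f=F[\tilde v]$, and
$$\delta=v-\tilde v,\qquad \delta_0=v_c-v_{c'},\qquad \lambda=y|\delta_0|\,.$$
The form $\delta_0$ is holomorphic and has no zeros. By Lemma \ref{lambda} and the Cauchy estimates, multiplication and division by $\delta_0$ change local norms at $z$ by factors at most $C\lambda(z)$ and $C/\lambda(z)$. So Proposition \ref{existence} gives
\begin{equation}\label{apriori}
|\phi-1|_{2,z}\leq C\e/\lambda(z)\,.
\end{equation}
Since $\lambda$ takes the value $1$, the function $\phi$ is not identically zero.

\emph{Step 1: the equation for $\phi$.} Subtract the systems \eqref{system} for $v$ and $\tilde v$, and use $\partial\delta_0=-\kappa(v_c+v_{c'})\delta_0$. We obtain
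\begin{equation}\label{phieq}
\db\phi=\frac{f-\tilde f}{\delta_0},\qquad
\partial\phi=\frac{P\sigma}{\delta_0}-\kappa\big((v-v_c)+(\tilde v-v_{c'})\big)\phi\,,
\end{equation}
where $\sigma=\partial(f-\tilde f)+2\kappa\big(\delta f+\tilde v(f-\tilde f)\big)$. For $\kappa=1$ the function $\tilde v$ is uniformly bounded in $C^{2,1/2}$ in normalized coordinates. Therefore, in both cases, \eqref{Fest} gives
\begin{equation}\label{sigma}
|f-\tilde f|_{1,\zeta}+|\sigma|_{0,\zeta}\leq C\e\,\lambda(\zeta)\,|\phi|_{2,\zeta}\,.
\end{equation}

\emph{Step 2: a maximal function.} Put
$$\rho(z,\zeta)=e^{3d(z,\zeta)/4}\big(\lambda(z)/\lambda(\zeta)\big)^{1/2}\,.$$
Then $\rho(z,z)=1$ and $\rho(z,\zeta')\leq\rho(z,\zeta)\rho(\zeta,\zeta')$. Since $\log\lambda$ is $1$-Lipschitz,
$$\rho(z,\zeta)\geq e^{d(z,\zeta)/4}\max\big(1,\lambda(z)/\lambda(\zeta)\big)\,.$$
With \eqref{apriori}, this shows that $|\phi|_{2,\zeta}/\rho(z,\zeta)\to0$ as $d(z,\zeta)\to\infty$. Hence
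$$m(z)=\sup_\zeta\frac{|\phi|_{2,\zeta}}{\rho(z,\zeta)},\qquad
m_0(z)=\sup_\zeta\frac{|\phi(\zeta)|}{\rho(z,\zeta)}$$
are finite and positive, and the second supremum is attained. Submultiplicativity of $\rho$ gives
\begin{equation}\label{slow}
m(\zeta)\leq\rho(z,\zeta)\,m(z),\qquad m_0(\zeta)\leq\rho(z,\zeta)\,m_0(z)\,.
\end{equation}

Fix $z$ and put
$$\omega(\zeta)=\lambda(\zeta)\rho(z,\zeta)=e^{3d(z,\zeta)/4}\sqrt{\lambda(z)\lambda(\zeta)}\,.$$
The function $\sqrt\lambda$ is superharmonic, so $\omega$ satisfies the hypotheses of Theorem \ref{vanishing}. By \eqref{sigma} we have $|\sigma|_{0,\zeta}\leq C\e\,m(z)\,\omega(\zeta)$ for all $\zeta$. Hence $|P\sigma|_{1,z}\leq C\e\,m(z)\lambda(z)$. Now \eqref{phieq}, \eqref{sigma} and Proposition \ref{existence} yield
$$|d\phi|_{1,z}\leq C\e\,m(z)\quad\text{for every }z\,.$$
It follows that $|\phi|_{2,\zeta}\leq|\phi(\zeta)|+C\e\,m(\zeta)$. Divide by $\rho(z,\zeta)$ and use \eqref{slow}. This gives $m\leq m_0+C\e m$, so $m\leq2m_0$ for small $\e$. Thus
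\begin{equation}\label{grad}
|d\phi|_{1,z}\leq C\e\,m_0(z)\quad\text{for every }z\,.
\end{equation}

\emph{Step 3: the supremum defining $m_0(z)$ is attained at $z$.} Let it be attained at $\zeta$. Then $\phi(\zeta)\neq0$, and \eqref{slow} gives
$$m_0(\zeta)\leq\rho(z,\zeta)\,m_0(z)=|\phi(\zeta)|\,.$$
By \eqref{grad}, the gradient of $\log|\phi|$ at $\zeta$ has norm at most $C\e$.

Suppose $\zeta\neq z$, and move $\zeta$ towards $z$ along the geodesic at unit speed. The function $\log\rho(z,\cdot)$ decreases at rate at least $\frac34-\frac12=\frac14$. Initially $\log|\phi|$ decreases at rate at most $C\e$. If $C\e<\frac14$, the quotient $|\phi|/\rho(z,\cdot)$ increases, a contradiction.

So $|\phi(z)|=m_0(z)>0$ for every $z$, and \eqref{grad} is the required estimate.
\end{proof}

\begin{thry}\label{stability}
For each model and each $\alpha\in(0,1)$ there is $\e>0$ with the following property. If $\|J-J_0\|_{C^4(Q)}<\e$, then $(Q,J)$ contains an $\alpha$-H\"older Levi-flat hypersurface of type $\Sigma$.
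\end{thry}
\begin{proof}
Define $\tilde\Phi:\tilde\Sigma\to N$ by $\tilde\Phi(z,v_c(z))=(z,v^c(z))$. By Proposition \ref{existence} this map is $\Gamma$-equivariant and embeds each leaf as a $J$-complex curve. By Proposition \ref{harnack} it is injective. So it induces an injective map $\Phi:\Sigma\to Q$.

Let $c\neq c'$ and $\lambda(z)\leq1$. At the point $z_*$ of Lemma \ref{lambda} we have $|\phi-1|\leq C\e$ by \eqref{apriori}. The function $\log|\phi|$ is $C\e$-Lipschitz. Hence, for small $\e$,
$$\tfrac12\,\lambda(z)^{1+C\e}\leq y\,|v^c(z)-v^{c'}(z)|\leq2\,\lambda(z)^{1-C\e}\,.$$
Here $\lambda(z)$ is the distance between the two unperturbed leaves in the fibre over $z$. Moreover $\tilde\Phi$ preserves $z$ and is uniformly Lipschitz along the leaves. So $\Phi$ is continuous, hence a homeomorphism onto its image. Both $\Phi$ and $\Phi^{-1}$ are $\alpha$-H\"older as soon as $1-C\e\geq\alpha$.

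Finally, Proposition \ref{harnack} gives $|v^c-v^{c'}|_{2,z}\leq Cy\,|v^c(z)-v^{c'}(z)|$. So the leafwise derivative of $\Phi$ is continuous.
\end{proof}

\section{Smoothing contractions of class VII surfaces}

We say that a surface $X$ contains an \emph{$\e$-copy} of a model if there is a smooth embedding $\psi$ of a neighbourhood of $Q$ into $X$ such that $\|\psi^*J_X-J_0\|_{C^4(Q)}<\e$. This is an open condition in smooth families of compact surfaces.

\begin{lm}\label{families}
Let $\mathcal X\to\Delta$ be a holomorphic map to the disc. Suppose that it is a submersion along an open subset of the central fibre which is biholomorphic to $W$. Then, for every $\e>0$, all fibres $X_s$ with $s$ small enough contain an $\e$-copy of the model.
\end{lm}
\begin{proof}
Lift the two real coordinate vector fields of $\Delta$ to a neighbourhood of the compact set $Q$. Their flows give embeddings $\psi_s$ of a neighbourhood of $Q$ in $W$ into $X_s$. These depend smoothly on $s$, and $\psi_0$ is the inclusion.
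\end{proof}

We use the following result. Its proof rests on the vanishing of $H^2(Y,\Theta_Y)$, and on Looijenga's conjecture, proved in \cite{GHK} and \cite{En}. For Inoue--Hirzebruch surfaces the globalization of the smoothing goes back to \cite{Lo}.

\begin{thry}[{\cite[Corollary 3.5, Theorem 5.2]{DT}}]\label{DT}
Let $V$ be a minimal class VII surface containing a cycle $C$ of $n$ rational curves with $C^2<0$, and let $Y$ be the contraction of $C$. If the cusp of $Y$ is smoothable, which is the case when $-C^2\leq10$, then $Y$ is smoothable. The smooth small deformations of $Y$ are rational surfaces with $b_2=10+n$ if $n<b_2(V)$, and Enriques surfaces if $n=b_2(V)$.
\end{thry}

\begin{thry}\label{rational}
Let $0<\alpha<1$.
\begin{enumerate}
\item Let $A\in SL_2(\Z)$ have trace greater than $2$. If one of the two cusps of $V_A$ is smoothable, then some smooth rational surface contains an $\alpha$-H\"older Levi-flat hypersurface of type $\Sigma_A$.
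\item This applies to every $A_t$, and gives a rational surface with $b_2=t+8$.
\item Some Enriques surface contains an $\alpha$-H\"older Levi-flat hypersurface of type $\Sigma_B$.
\end{enumerate}
In each case all sufficiently small deformations of the surface have the same property.
\end{thry}
\begin{proof}
Let $V$ be $V_A$ or $V_B$. Contract a cycle $C$ with smoothable cusp, and call the result $Y$. In case (2) take the cycle of type $[3,2,\dots,2]$. In cases (2) and (3) the cusp is smoothable because $C^2=-1$.

Theorem \ref{DT} provides a flat proper family $\mathcal Y\to\Delta$ with central fibre $Y$ and smooth fibres $Y_s$ for $s\neq0$. The surface $W$ is disjoint from $C$, so it lies in the smooth locus of $Y$, where the family is a submersion. Let $\e$ be given by Theorem \ref{stability}. By Lemma \ref{families}, for small $s\neq0$ the surface $Y_s$ contains an $\e$-copy of the model. So do its small deformations. Theorem \ref{stability} gives the hypersurface.

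In cases (1) and (2) the surface $V$ has a second cycle, so $n<b_2(V)$ and $Y_s$ is rational. In case (2) we have $n=t-2$, so $b_2(Y_s)=t+8$. In case (3) we have $n=b_2(V)=1$, so $Y_s$ is an Enriques surface.
\end{proof}

\section{Levi-flat hypersurfaces in K3 surfaces}

The model $\kappa=1$ appears when a curve disappears under deformation.

\begin{pr}\label{curve}
Let $\mathcal X\to\Delta$ be a smooth family of surfaces. Let $D=\H/\Gamma\subset X_0$ be a smooth compact curve of genus at least $2$, with normal bundle isomorphic to $K_D$. Suppose that $D$ does not deform to first order in the family. Then, for every $\e>0$, the fibres $X_s$ with $s\neq0$ small contain an $\e$-copy of the model given by $\kappa=1$ and $\Gamma$.
\end{pr}
\begin{proof}
Blow up $D$ in $\mathcal X$ and remove the strict transform of $X_0$. In local coordinates $(z,u,s)$ with $D=\{u=s=0\}$, this is the substitution $u=sv$. We obtain a submersion to $\Delta$ with the same fibres over $s\neq0$. Its central fibre $W'$ is the bundle of splittings of
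$$0\to N_{D/X_0}\to N_{D/\mathcal X}\to\mathcal O_D\to0\,.$$
Thus $W'$ is a torsor under $K_D$. It is non-trivial, since a section would be a first order deformation of $D$.

By \eqref{tensors}, $W\to D$ is also a torsor under $K_D$. A holomorphic section $v$ would define a holomorphic connection $\partial+2v$ on $K_D$, which is impossible since $\deg K_D\ne0$. So $W$ is non-trivial as well. As $H^1(D,K_D)$ has dimension one, the two classes differ by a scalar. Hence $W'\simeq W$, and Lemma \ref{families} applies.
\end{proof}

Let $\Lambda$ be the K3 lattice, and let $\mathcal D$ be the period domain of oriented positive planes in $\Lambda_\R$. We use two known facts.

\begin{enumerate}
\item[(T)] Every point of $\mathcal D$ is the period of a K3 surface, unique up to isomorphism. The period map identifies the Kuranishi space with an open subset of $\mathcal D$ \cite[Chapters 6, 7]{Hu}.
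\item[(V)] If $\Pi\in\mathcal D$ contains no non-zero rational vector, its $O(\Lambda)$-orbit is dense. If the rational vectors of $\Pi$ span a line $\R\ell$, the closure of its orbit contains all the planes of $\mathcal D$ through $\ell$ \cite{Ve}.
\end{enumerate}

By (T), the periods of the K3 surfaces which contain an $\e$-copy of a given model form an open $O(\Lambda)$-invariant subset $\mathcal U\subset\mathcal D$. So a period belongs to $\mathcal U$ as soon as the closure of its orbit meets $\mathcal U$.

\begin{thry}\label{K3}
Let $X$ be a K3 surface and $0<\alpha<1$.
\begin{enumerate}
\item If the period plane of $X$ contains no non-zero rational vector, then $X$ contains an $\alpha$-H\"older Levi-flat hypersurface of type $\Sigma_{B^2}$. So does every member of an open dense set of smooth quartics in $\P^3$.
\item If $X$ has Picard number at most $19$, it contains one of type $T^1S_g$ for every $g\geq2$.
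\item In all cases $X$ contains a closed $\alpha$-H\"older Levi-flat hypersurface.
\end{enumerate}
\end{thry}
\begin{proof}
(1) The proof of Theorem \ref{rational} gives Enriques surfaces $Y_s$ containing arbitrarily good copies of the model associated with $B$. Consider the preimage of the smooth hypersurface $\psi_s(\Sigma_B)$ in the K3 cover of $Y_s$. It is orientable, being a closed hypersurface in a simply connected manifold. Since $\Sigma_B$ is not orientable, this preimage is the orientation cover $\Sigma_{B^2}$. The set $Q$ retracts onto $\Sigma_B$, so the K3 cover contains arbitrarily good copies of the model associated with $B^2$.

Take $\e$ from Theorem \ref{stability} for this model. The set $\mathcal U$ is then non-empty. By (V) it contains every plane without non-zero rational vectors.

In the period domain of quartics, which has real dimension $38$, the planes through a given rational vector form a real analytic subset of dimension at most $19$. So the intersection of $\mathcal U$ with this domain is open and dense. The period map of smooth quartics is open, and the second assertion follows.

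(2) The period plane of $X$ is not rational. By (V), there is a primitive $\ell\in\Lambda$ with $\ell^2>0$ such that the closure of the orbit of this plane contains all the planes through $\ell$.

Every primitive vector of $\Lambda$ can be moved into a given hyperbolic summand. So $\ell^\perp$ contains a hyperbolic plane, and hence a primitive $h$ with $h^2=2g-2$. The real orthogonal complement of $\ell$ and $h$ has signature $(1,19)$. Choose in it a vector $w$ with $w^2=\ell^2$, generic enough that the only lattice vectors orthogonal to both $\ell$ and $w$ are the multiples of $h$. For small $s\in\C$ put
$$\Omega_s=\sqrt{1-s^2h^2/\ell^2}\;w+sh+i\ell\,.$$
Then $\Omega_s^2=0$ and $\Omega_s\cdot\bar\Omega_s>0$. By (T), $\Omega_s$ is the period of a smooth family of K3 surfaces $X_s$.

One has $\mathrm{Pic}(X_0)=\Z h$. So one of the classes $\pm h$ is ample and contains a smooth curve $D$ of genus $g$ \cite[Chapter 2]{Hu}. By adjunction the normal bundle of $D$ is $K_D$. Since $\Omega_s\cdot h=sh^2$, the class $h$ does not remain of type $(1,1)$ to first order. Hence $D$ does not deform to first order.

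Take the model defined by $D$, and $\e$ from Theorem \ref{stability}. By Proposition \ref{curve}, the period of $X_s$ lies in $\mathcal U$ for small $s\neq0$. When $s$ is real, this period plane contains $\ell$. So the closure of the orbit of the period of $X$ meets $\mathcal U$. Therefore $X$ contains an $\e$-copy of the model, and Theorem \ref{stability} applies.

(3) By (2) we may assume that $X$ has Picard number $20$. Then $X$ has an elliptic fibration \cite[Chapter 11]{Hu}. The preimage of a circle avoiding the critical values is a real analytic Levi-flat hypersurface.
\end{proof}

\begin{re}
A K3 surface with trivial Picard group has no holomorphic foliation, even a singular one, because it has no non-zero vector field. On such a surface the hypersurfaces of Theorem \ref{K3} (1) and (2) are therefore not tangent to any global holomorphic foliation.

Proposition \ref{curve} also applies to an abelian surface deformed in a direction which destroys a polarization to first order. It gives H\"older Levi-flat hypersurfaces of type $T^1S_g$ in complex tori.
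\end{re}

\end{document}
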